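\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pos}{pos}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Envy-Freeness under Cardinality Constraints\\
for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Indivisible goods can always be allocated to $n$ agents with monotone
valuations so that there is no envy up to one good (EF1). For additive
valuations, Biswas and Barman (2018) showed that this remains true if the
goods come in categories, and each category has to be spread evenly.
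Whether the same holds for monotone valuations is an open problem.

We show that it holds after at most $n(12\log_2n+16)$ goods are left
unallocated, with all bundles of the same size. This is valid for
every~$n$, prime power or not, and the bound depends neither on the number
of goods nor on the number of categories. For bundles of equal size it is
best possible up to a factor $O(\log n)$. The proof applies a
Borsuk--Ulam type theorem for a large auxiliary prime to a space of loops
of allocations.
\end{abstract}

\section{Introduction}

An allocation of indivisible goods is \emph{envy-free up to one good}
(EF1) if every agent likes her own bundle at least as much as any other
bundle from which a suitable good has been removed \cite{Bud}.
Lipton, Markakis, Mossel \& Saberi \cite{LMMS} gave an algorithm that
finds such an allocation for arbitrary monotone valuations. It gives no
control over the number, or the kind, of goods that an agent receives.

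Biswas \& Barman \cite{BB} introduced \emph{cardinality constraints}: the
goods are divided into categories, and there is a cap on the number of
goods that a bundle may contain from each category. For additive
valuations they proved that an EF1 allocation within the caps exists
whenever the caps allow all goods to be allocated. For general monotone
valuations the question is open; see Suksompong \cite{Suk} for a survey of
constrained fair division.

Work on monotone valuations has concentrated on \emph{balanced}
allocations, where there is a single category and the bundle sizes differ
by at most one. The case of two agents is due to Kyropoulou, Suksompong \&
Voudouris \cite{KSV}, who also found a connection to generalized Kneser
graphs; this was pursued by Alipour \& Jafari \cite{AJ}. For more agents
the tools come from equivariant topology. Dupr\'e la Tour \& Igarashi
\cite{DI} transferred the constrained necklace splitting theorems of
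Joji\'c, Panina \& \v Zivaljevi\'c \cite{JPZ} to indivisible goods, and
the recent preprint \cite{BFD}, which follows a three-agent argument by
Dupr\'e la Tour, obtains balanced allocations from equitable lotteries.

These arguments use a group that permutes the $n$ bundles, and the
Borsuk--Ulam type theorem behind them needs $n$ to be a prime power. For
other $n$ that theorem is false \cite{Oz}, and so are some of its
consequences for envy-free division \cite{AK}. In necklace splitting one
reaches composite $n$ by splitting in stages \cite{Alon}, but this does
not control the envy between bundles that were separated at the first
stage.

In this paper we treat all $n$, and any number of categories. With
$\ell\le12\log_2n+16$, we show that for monotone valuations there is
\begin{itemize}\itemsep=-2pt
\item an EF1 allocation within the caps, with bundles of equal size, that
leaves at most $n\ell$ goods unallocated,
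\item an EF1 allocation of all $m$ goods that exceeds the caps by at most
$n\ell$ goods in total, and gives every agent at least
$\lceil m/n\rceil-\ell$ goods, and
\item an allocation of all goods within the caps that is envy-free up to
$\ell+1$ goods.
\end{itemize}
Thus any two of the three requirements (EF1, the caps, completeness) can
be met exactly, while the third is missed by $O(\log n)$ goods per agent
on average. We are not aware of earlier bounds for general categories and
monotone valuations that depend on $n$ only. We do \emph{not} prove that
all three requirements can be met at once: that problem remains open. For
a single category, the results on balanced allocations quoted above are
sharper where they apply, since they leave no goods over.

The proof does not use the group that permutes the bundles. We let an
allocation vary with time, inspect its bundles in cyclic order, and
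use the shift of time on loops of large prime length~$p$. The study of a
$\Z$-action through the $\Z_p$-index of its $p$-periodic points is
familiar from Steinlein \cite{St} and from Tsukamoto, Tsutaya \&
Yoshinaga \cite{TTY}. We also borrow the step function model of a
contractible complex (Milgram \cite{Mil}), collapsing schemes (Brown
\cite{Br}), and the passage from averaged preferences to a perfect
matching (Gale \cite{Gale}).

\section{Notation and a Topological Tool}

There are $n\ge2$ agents $i\in[n]=\{1,\ldots,n\}$ and a set $M$ of
$m\ge1$ goods, which is partitioned into \emph{categories}. Each agent has
a \emph{valuation} $v_i:2^M\to\R$. It is \emph{monotone} if
$v_i(A)\le v_i(B)$ for $A\subseteq B$. We write $A-g$ for
$A\setminus\{g\}$, and $z^+$ for $\max\{z,0\}$.

An \emph{allocation} is a tuple $(A_1,\ldots,A_n)$ of disjoint subsets
of~$M$. It is \emph{complete} if the bundles $A_i$ cover~$M$. It is
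\emph{feasible} if
\[
|A_i\cap K|\ \le\ \lceil|K|/n\rceil
\qquad\text{for all $i$ and all categories $K$.}
\]
These are the smallest caps under which a complete allocation exists, so
results for them imply results for all larger caps. An allocation is
\emph{envy-free up to $c$ goods} (EF$c$) if for all $i,j$ there is a set
$R\subseteq A_j$ with $|R|\le c$ and
$v_i(A_i)\ge v_i(A_j\setminus R)$. Throughout,
\[
L\ :=\ \lceil\tfrac32\log_2n\rceil\ \ge\ 2,
\qquad
\ell\ :=\ 8(L+1)\ \le\ 12\log_2n+16.
\]

We write $\Z_p$ for the cyclic group of order~$p$, and
$\Delta=\{\lambda\in\R^n_{\ge0}:\sum_i\lambda_i=1\}$ for the standard
simplex. The following lemma combines Dold's theorem \cite{Dold} with a
boundary condition of Knaster--Kuratowski--Mazurkiewicz type. Its proof is
a standard Euler class computation.

\begin{lemma}\label{l:dold}
Let $p$ be an odd prime, let $W$ be a direct sum of $N$ nontrivial
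one-dimensional complex representations of\/~$\Z_p$, and let $X$ be a
$2N$-connected $\Z_p$-space. Let $\Z_p$ act trivially on~$\Delta$, and let
\[
F:X\times\Delta\to W,\qquad H:X\times\Delta\to\R^n_{\ge0}
\]
be continuous, where $F$ is equivariant, $H$ is invariant, and
$H_i(x,\lambda)=0$ whenever $\lambda_i=0$. Then there is a point at which
$F=0$ and $H_1=\ldots=H_n$.
\end{lemma}

\begin{proof}
The sphere $S^{2N+1}\subset\C^{N+1}$, with the scalar action of~$\Z_p$, is
a free $\Z_p$-complex of dimension $2N+1$. Hence it maps equivariantly
to~$X$, and we may assume that $X=S^{2N+1}$. Let $Q=X/\Z_p$ be the lens
space and $\xi=X\times_{\Z_p}W$ the associated bundle. Its Euler class
$e(\xi)\in H^{2N}(Q;\F_p)$ is a product of $N$ nonzero classes in
$H^2(Q;\F_p)$, and thus it is nonzero.

Let $\Pi$ be the orthogonal projection of $\R^n$ to the hyperplane
$\R^n_0$ of vectors with coordinate sum~$0$. Suppose that the section
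$(F,\Pi H)$ of the bundle $\xi\oplus\R^n_0$ over $Q\times\Delta$ has no
zero. Then its relative Euler class in
$H^{2N+n-1}(Q\times\Delta,Q\times\partial\Delta;\F_p)$ vanishes. The
sections
\[
\big((1-\theta)F,\ \Pi((1-\theta)H+\theta\lambda)\big),
\qquad0<\theta\le1,
\]
have no zero over $Q\times\partial\Delta$, since there the vector
$(1-\theta)H+\theta\lambda$ has both a zero and a positive coordinate. So
the relative Euler class of $(0,\Pi\lambda)$ vanishes as well. But this
class is the cross product of $e(\xi)$ with a generator of
$H^{n-1}(\Delta,\partial\Delta;\F_p)$, which is nonzero by the K\"unneth
formula.
\end{proof}

\section{An Allocation Theorem}

Our main result makes no assumption on the valuations.

\begin{thm}\label{t:main}
Let $v_1,\ldots,v_n:2^M\to\R$ be arbitrary, let $M$ be partitioned into
categories, and assume that $k:=\lceil m/n\rceil-\ell$ is positive. Then
there are a feasible allocation with $|A_1|=\ldots=|A_n|=k$, and goods
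$g_i,h_i\in A_i$, such that
\[
v_i(A_i-g_i)\ \ge\ v_i(A_j-h_j)\qquad\text{for all }i,j\in[n].
\]
\end{thm}

Note that the good $h_j$ is the same for all agents~$i$. For decreasing
valuations (``chores'') the theorem gives $v_i(A_i-g_i)\ge v_i(A_j)$,
which is the usual form of EF1 in that setting. For goods it yields the
three results of the introduction.

\begin{cor}\label{c:main}
For monotone valuations and any partition into categories there exist
\begin{enumerate}\itemsep=-2pt
\item[\rm(a)] a feasible EF1 allocation with bundles of equal size that
leaves at most $n\ell$ goods unallocated,
\item[\rm(b)] a complete EF1 allocation, with at least
$\lceil m/n\rceil-\ell$ goods in each bundle, that can be made feasible by
deleting at most $n\ell$ goods,
\item[\rm(c)] a complete feasible EF$(\ell+1)$ allocation.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $k\le0$, then $m\le n\ell$, and the empty allocation will do.
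Otherwise use Theorem~\ref{t:main}, together with
$v_i(A_i)\ge v_i(A_i-g_i)$ and $m-nk\le n\ell$.

(b) Start from (a) and run the algorithm of \cite{LMMS}: pass bundles
along cycles of the envy graph until some agent is not envied, give an
unallocated good to this agent, and repeat. This preserves EF1, and it
only permutes and enlarges the bundles.

(c) Add dummy goods, which do not affect any value, until the size of each
category is divisible by~$n$, and apply~(a). Then fill each bundle up to
exactly one $n$-th of each category. As the bundles had equal size, each
of them receives at most $\ell$ further goods, so the result is
EF$(\ell+1)$. Finally, delete the dummies.
\end{proof}

The proof of Theorem~\ref{t:main} has three parts. In
Section~\ref{s:loops} we construct a $\Z_p$-space of loops, and read off a
periodic sequence of sets of goods from each loop. In
Section~\ref{s:proof}, Lemma~\ref{l:dold} provides a loop for which all
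these sets are equally attractive, and for which the demand of each agent
has no slow oscillations; Hall's theorem then produces the allocation.
The connectivity of the space of loops is established in
Section~\ref{s:conn}.

\section{Loops of Allocations}\label{s:loops}

Enlarge each category $K$ by dummies to a set $\widehat K$ of size
$n\lceil|K|/n\rceil$, and let $\widehat M$ be the union of these disjoint
sets. Let $\Gamma$ be the group of all permutations of $\widehat M$ that
preserve each~$\widehat K$. We call the transpositions in $\Gamma$
\emph{letters}, and write $d(\pi,\pi')$ for the least number of letters
whose product is $\pi^{-1}\pi'$. This is a left-invariant metric
on~$\Gamma$; let $D$ be its diameter.

Fix a map $f:\widehat M\to\Z_n$ that takes each value equally often on
each~$\widehat K$, and a permutation $\rho\in\Gamma$ with
$f\circ\rho=f+1$. Every $\pi\in\Gamma$ describes a division into $n$
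bundles, in which the good $g$ lies in the bundle with index $f(\pi(g))$.
This division respects the caps. Multiplying $\pi$ by a letter from the
right moves at most two goods, while multiplying by $\rho$ from the left
shifts the indices of the bundles.

Now choose a prime $p>2nD(L+1)$. In particular $p$ is odd, and $p>n$.

\begin{defn}[The space of loops]
A \emph{loop} is a step function $x:\R\to\Gamma$, with finitely many jumps
in each bounded interval, such that $x(\tau+p)=\rho^p\,x(\tau)$. Values at
the jumps are ignored. The \emph{length} $\|x\|$ is the sum of the
distances $d(x(\tau-),x(\tau+))$ over the jumps $\tau\in[0,p)$. We set
\[
X\ :=\ \{x:\|x\|\le4p+D\}.
\]
The distance between $x,y\in X$ is the measure of
$\{\tau\in[0,p):x(\tau)\ne y(\tau)\}$. The \emph{shift}
$(\sigma x)(\tau):=\rho^{-1}x(\tau+1)$ preserves lengths and distances,
and $\sigma^p$ is the identity. Thus $X$ is a $\Z_p$-space.
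\end{defn}

\begin{lemma}[Connectivity lemma]\label{l:conn}
The space $X$ is $(4p-1)$-connected.
\end{lemma}

For a loop $x$, let $\pos_g(\tau):=f(x(\tau)(g))\in\Z_n$ be the position
of the good $g$ at time~$\tau$. At an integer time $t$ we inspect the
bundle with index $t\bmod n$, and we count only those goods that stay in
it for almost all of the next $Ln$ units of time. Formally, for $t\in\Z$
and $g\in M$ let $\mu_t(g)$ be the measure of
$\{\tau\in[t,t+Ln]:\pos_g(\tau)\ne t\bmod n\}$, and put
\[
u_t(g):=\big(1-m\,\mu_t(g)\big)^+,\qquad
S_t:=\{g\in M:u_t(g)>0\},\qquad
s_t:=\sum_{g\in M}u_t(g).
\]
Dummies do not appear here. The numbers $u_t(g)$ depend continuously
on~$x$. They are $p$-periodic in~$t$, and replacing $x$ by $\sigma x$
replaces $u_t$ by~$u_{t+1}$. Clearly $|S_t|\ge s_t$.

\begin{lemma}\label{l:sets}
There is a constant $s^*>k-1$ such that for every $x\in X$:
\begin{enumerate}\itemsep=-2pt
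\item[\rm(i)] $|S_t\cap K|\le\lceil|K|/n\rceil$ for all $t$ and all
categories~$K$;
\item[\rm(ii)] $S_t\cap S_{t'}=\emptyset$ if $|t-t'|\le L(n-1)$ and
$t\not\equiv t'\pmod n$;
\item[\rm(iii)] $\frac1p\sum_{t=0}^{p-1}s_t\ge s^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $g\in S_t$ has $\mu_t(g)<1/m$. So there is a time at which all of
$S_t$ lies in one bundle.

(ii) The intervals $[t,t+Ln]$ and $[t',t'+Ln]$ overlap in length at
least~$L$, and a good is never in two bundles at the same time. Thus
$\mu_t(g)+\mu_{t'}(g)\ge L\ge2$ for every~$g$.

(iii) Let $J_g$ be the number of jumps of $\pos_g$ in a period. Then
$\sum_gJ_g\le2\|x\|$. Moreover $J_g\ge1$, since
$\pos_g(\tau+p)=\pos_g(\tau)+p$ and $n\nmid p$. Thus a suitable period
splits into $J_g$ intervals on which $\pos_g$ is constant. If
$\pos_g=a$ on $(\alpha,\beta)$, then $u_t(g)=1$ for all integers
$t\equiv a\pmod n$ with $\alpha\le t\le\beta-Ln$. There are at least
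$(\beta-\alpha)/n-(L+1)$ of these. Summing over intervals and goods, we get
\[
\frac1p\sum_{t=0}^{p-1}s_t\ \ \ge\ \
\frac mn-\frac{2(4p+D)(L+1)}p\ \ =:\ \ s^*.
\]
By the choice of~$p$ we have $s^*>\frac{m-1}n-\ell\ge k-1$.
\end{proof}

\section{Fourier Coefficients and Hall's Theorem}\label{s:proof}

Let $\omega=e^{2\pi\sqrt{-1}/p}$. The Fourier coefficients of a
$p$-periodic sequence $z=(z_t)_{t\in\Z}$ are
$\widehat z(j):=\frac1p\sum_{t=0}^{p-1}z_t\,\omega^{-jt}$.

In the following lemma, $\delta_{i,t}$ should be read as the share of
agent $i$ in the set~$S_t$. To make all $n$ sequences of shares constant
would take about $np$ real equations. The lemma gets by with about~$2p$.

\begin{lemma}[Matching lemma]\label{l:hall}
Let $\delta_1,\ldots,\delta_n$ be nonnegative $p$-periodic sequences with
$\sum_i\delta_{i,t}=1$ for all~$t$. Assume that for all $i$,
\[
\widehat{\delta_i}(0)=\tfrac1n
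\qquad\text{and}\qquad
\widehat{\delta_i}(j)=0\quad\text{for }1\le j\le\lfloor p/n\rfloor.
\]
Then there are integers $t_1,\ldots,t_n$, distinct modulo~$n$, with
$\delta_{i,t_i}>0$ and $|t_i-t_{i'}|\le L(n-1)$ for all $i,i'$.
\end{lemma}

\begin{proof}
Let $\psi$ be the distribution of a sum of $L$ independent random
variables, each uniform on $\{0,\ldots,n-1\}$. It is supported on
$\{0,\ldots,L(n-1)\}$, and it gives mass exactly $\frac1n$ to each residue
class modulo~$n$. For $p/n<|j|<p/2$ we have
\[
\Big|\sum_a\psi(a)\,\omega^{ja}\Big|
\ =\ \left|\frac{\sin(\pi nj/p)}{n\sin(\pi j/p)}\right|^L
\ \le\ \Big(\frac p{2n|j|}\Big)^L\ \le\ 2^{-L}.
\]
Put $y_{i,t}:=\sum_a\psi(a)\,\delta_{i,t+a}$. Since $\delta_i$ is real,
its Fourier coefficients vanish for all $j$ with $0<|j|\le p/n$. So
Parseval's identity gives
\[
\frac1p\sum_{t=0}^{p-1}\sum_{i=1}^n\big(y_{i,t}-\tfrac1n\big)^2
\ \le\ 4^{-L}\,\frac1p\sum_{t=0}^{p-1}\sum_{i=1}^n\delta_{i,t}^2
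\ \le\ 4^{-L}\ \le\ n^{-3}.
\]
Fix some $t$ with $\sum_i(y_{i,t}-\frac1n)^2\le n^{-3}$. Then every
nonempty $I\subseteq[n]$ satisfies
\begin{equation}\label{e:hall}
\sum_{i\in I}y_{i,t}\ >\ \frac{|I|-1}n.
\end{equation}
For $|I|<n$ this follows from the Cauchy--Schwarz inequality, and for
$I=[n]$ the sum is~$1$.

Join $i\in[n]$ to $r\in\Z_n$ if $\delta_{i,t+a}>0$ for some
$a\in\{0,\ldots,L(n-1)\}$ with $t+a\equiv r$. If $R$ is the set of
neighbors of~$I$, then
\[
\sum_{i\in I}y_{i,t}\ \le\ \sum_{a:\ (t+a)\bmod n\,\in\,R}\psi(a)
\ =\ \frac{|R|}n.
\]
With \eqref{e:hall} this yields $|R|\ge|I|$. By Hall's theorem there is a
perfect matching, and its edges provide the integers~$t_i$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{t:main}, from the
connectivity lemma.]
The conclusion depends only on the order of the values of each~$v_i$, so
we may assume that all values are integers in $\{0,\ldots,V\}$.

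\medskip\noindent
(1) \emph{Scores.} For $\lambda\in\Delta$ and $C\subseteq M$ define
\[
\varphi_i(C):=v_i(C)+n(V+1)\lambda_i,
\qquad
\varphi(C):=\max_i\varphi_i(C).
\]
Since some $\lambda_i$ is at least $\frac1n$, we always have
$\varphi(C)\ge V+1$. For $(x,\lambda)\in X\times\Delta$ and $t\in\Z$ put
$w_t(C):=\prod_{g\in C}u_t(g)$, which is positive exactly if
$C\subseteq S_t$, and put $\eta_t:=(s^*-s_t)^+$. The \emph{level} at
time~$t$ is
\[
\gamma_t\ :=\
\frac{\eta_t\,(V+1)+\sum_Cw_t(C)\,\varphi(C)}{\eta_t+\sum_Cw_t(C)},
\]
where $C$ ranges over the $(k-1)$-subsets of~$M$. If $\eta_t=0$, then
$|S_t|\ge s^*>k-1$. Hence the denominator is always positive, $\gamma_t$
is continuous, and $\gamma_t\ge V+1$.

\medskip\noindent
(2) \emph{Shares.} We say that agent $i$ is \emph{served} at time $t$ if
there are a $k$-set $A\subseteq S_t$ and goods $g,h\in A$, not necessarily
distinct, with
\begin{equation}\label{e:served}
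\varphi_i(A-g)\ >\ \gamma_t-\tfrac12
\qquad\text{and}\qquad
\varphi(A-h)\ <\ \gamma_t+\tfrac12.
\end{equation}
If $\lambda_i=0$, then $\varphi_i\le V$, so agent $i$ is never served.

\smallskip\noindent
\emph{Claim}: If $\eta_t=0$, then some agent is served at time~$t$.

\smallskip\noindent
\emph{Proof of the Claim.} In this case $|S_t|\ge k$, and $\gamma_t$ is a
weighted average of the numbers $\varphi(C)$ over the $(k-1)$-subsets $C$
of~$S_t$. Any two of these subsets are connected by a sequence of
exchanges of single goods within~$S_t$. Hence there are two of them, $C$
and~$C'$, which are equal or differ by one exchange, with
$\varphi(C)\ge\gamma_t\ge\varphi(C')$. Take a $k$-set $A\subseteq S_t$
that contains both, and an agent $i$ with $\varphi_i(C)=\varphi(C)$. This
proves the Claim.

\smallskip
Agent $i$ is served at time $t$ exactly if the continuous function
\[
e_{i,t}\ :=\ \sum_{|A|=k}\ \sum_{g,h\in A}w_t(A)\,
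\big(\varphi_i(A-g)-\gamma_t+\tfrac12\big)^+
\big(\gamma_t+\tfrac12-\varphi(A-h)\big)^+
\]
is positive. By the Claim, the \emph{shares}
\[
\delta_{i,t}\ :=\ \frac{e_{i,t}}{\eta_t+e_{1,t}+\ldots+e_{n,t}}
\]
are well-defined continuous functions on $X\times\Delta$.

\medskip\noindent
(3) \emph{The test map.} The sequences $s$, $\gamma$ and $\delta_i$ are
$p$-periodic in~$t$. Replacing $x$ by $\sigma x$ shifts them by one step,
which multiplies their $j$-th Fourier coefficients by~$\omega^j$. Let $F$
have the components
\[
\widehat s(j),\ \widehat\gamma(j)\quad(1\le j\le\tfrac{p-1}2),
\qquad
\widehat{\delta_i}(j)\quad(i\in[n],\ 1\le j\le\lfloor p/n\rfloor),
\]
and let $H_i:=\widehat{\delta_i}(0)$. Then $F$ is an equivariant map to a
sum of $N=p-1+n\lfloor p/n\rfloor\le2p-1$ nontrivial one-dimensional
representations. The map $H$ is invariant and nonnegative, and $H_i=0$ if
$\lambda_i=0$. By Lemma~\ref{l:conn}, $X$ is $2N$-connected. Thus
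Lemma~\ref{l:dold} gives a point $(x,\lambda)$ with $F=0$ and
$H_1=\ldots=H_n$.

\medskip\noindent
(4) \emph{The allocation.} At this point the real sequences $s$ and
$\gamma$ are constant. By Lemma~\ref{l:sets}(iii) we get $s_t\ge s^*$,
that is, $\eta_t=0$, for all~$t$. So $\sum_i\delta_{i,t}=1$ for all~$t$,
and $H_i=\frac1n$ for all~$i$. Now Lemma~\ref{l:hall} provides times
$t_1,\ldots,t_n$ such that agent $i$ is served at time~$t_i$. Choose
$A_i\subseteq S_{t_i}$ and $g_i,h_i\in A_i$ according to~\eqref{e:served}.
By Lemma~\ref{l:sets}(i) and~(ii), the $k$-sets $A_i$ form a feasible
allocation. Since $\gamma_t=\gamma_0$ for all~$t$, we have
\[
\varphi_i(A_i-g_i)\ >\ \gamma_0-\tfrac12\ >\ \varphi(A_j-h_j)-1
\ \ge\ \varphi_i(A_j-h_j)-1
\]
for all $i,j$. This says that $v_i(A_i-g_i)>v_i(A_j-h_j)-1$. As the values
are integers, the theorem follows.
\end{proof}

\section{Normal Words and the Connectivity Lemma}\label{s:conn}

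We shall embed $X$ into a contractible complex, and show that all cells of
low dimension outside of $X$ can be added by elementary expansions. The
matching of cells that does this is Brown's collapsing scheme \cite{Br},
for the following classical normal form of permutations. We give the
details, since we need that the matching preserves the length of loops.

Order $\widehat M$ linearly. For a letter $\alpha=(a\;b)$ with $a<b$ let
$\tp(\alpha):=b$. Order the letters by their tops, breaking ties in a
fixed way, and order words first by length and then lexicographically. A
word is \emph{normal} if it is the first one among all words with the same
product in~$\Gamma$. Normal words have minimal length, and their
contiguous subwords are normal.

\begin{lemma}\label{l:normal}
A word is normal if and only if the tops of its letters are strictly
increasing.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be letters with $\tp(\alpha)\ge\tp(\beta)$. We check
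that the word $\alpha\beta$ is not normal. If $\alpha=\beta$, it can be
shortened. If $\alpha$ and $\beta$ are disjoint, then $\beta\alpha$ is an
earlier word with the same product. Otherwise the product is a $3$-cycle
on points $a<b<c$, and $\tp(\alpha)=c$. This $3$-cycle is also a product
of two letters of which the first is $(a\;b)$, and that word comes
earlier.

So normal words have strictly increasing tops. A word with increasing tops
is specified by choosing, for each $b\in\widehat M$, either no letter or
one letter with top~$b$. Hence there are $\prod_K|\widehat K|!=|\Gamma|$
such words, and all of them must be normal.
\end{proof}

\begin{proof}[\bfseries Proof of the connectivity lemma.]
(1) \emph{The complex of all loops.} A loop is determined by its
restriction to $[0,p)$, which is an arbitrary step function. The set $E$
of all loops is a CW complex, with one open $j$-cell for each sequence
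$(\pi_0,\ldots,\pi_j)$ in $\Gamma$ whose consecutive entries are distinct.
This cell consists of the step functions with these successive values,
and it is parametrized by the simplex of the lengths of the steps. Its
faces are obtained by deleting an entry, and merging equal neighbors if
they arise. In other words, $E$ is the realization of the simplicial set
of all finite sequences in~$\Gamma$. It is contractible: overwrite the
values on $[0,\theta p)$ by the identity of~$\Gamma$, for
$0\le\theta\le1$.

On the cell $(\pi_0,\ldots,\pi_j)$, the length of loops has the constant
value
\begin{equation}\label{e:length}
d(\pi_0,\pi_1)+\ldots+d(\pi_{j-1},\pi_j)\ +\ d(\pi_j,\rho^p\pi_0).
\end{equation}
By the triangle inequality and left-invariance, this does not increase if
an entry is deleted. Thus $X$ is a finite subcomplex of~$E$. Its CW
topology agrees with its metric topology, since the identity map is a
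continuous bijection from a compact space to a Hausdorff space.

\medskip\noindent
(2) \emph{A matching of cells.} Write a cell as
$c=(\pi_0;\,q_1|\ldots|q_j)$, where $q_i$ is the normal word for
$\pi_{i-1}^{-1}\pi_i$; these words are nonempty. Let $r=r(c)\ge0$ be
maximal such that $q_1,\ldots,q_r$ are single letters with
$\tp(q_1)\ge\ldots\ge\tp(q_r)$. If $r=j$, we call $c$ \emph{critical}.
Otherwise let $\alpha$ be the first letter of~$q_{r+1}$. There are two
cases.
\begin{itemize}\itemsep=-2pt
\item If $r\ge1$ and $\tp(q_r)<\tp(\alpha)$, then $c$ is an \emph{upper}
cell. The word $q_rq_{r+1}$ is normal by Lemma~\ref{l:normal}, and the
partner of $c$ is obtained by erasing the bar between $q_r$ and~$q_{r+1}$.
\item Otherwise $c$ is a \emph{lower} cell. By the maximality of $r$ we
have $q_{r+1}=\alpha q'$ with $q'$ nonempty, and the partner $c^+$ of $c$
is obtained by inserting a bar after~$\alpha$.
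\end{itemize}
The partner of an upper cell is a lower cell with parameter $r-1$, the
partner of a lower cell is an upper cell with parameter $r+1$, and the two
operations are inverse to each other. Partners have the same first entry,
the same last entry, and the same concatenated word
$P(c):=q_1\cdots q_j$. So they have the same length~\eqref{e:length}, and
either both or none of them lie in~$X$.

A critical $j$-cell has length at most $j+D$. Hence \emph{all critical
cells of dimension at most $4p$ lie in~$X$.}

\medskip\noindent
(3) \emph{An order on the lower cells.} For lower $j$-cells $c,c'$ write
$c'\prec c$ if $P(c')$ comes before $P(c)$, or if $P(c')=P(c)$ and
$r(c')>r(c)$. This is a strict partial order on a finite set.

Let $c$ be a lower $j$-cell with $r(c)=r$, and let
$c^+=(\pi_0,\ldots,\pi_{j+1})$. Then $c$ arises from $c^+$ by deleting
$\pi_{r+1}$. We claim that if the deletion of another entry $\pi_i$ yields
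a lower $j$-cell~$c'$, then $c'\prec c$. Indeed, for $i=0$ or $i=j+1$ the
word $P$ gets shorter. For the other $i$, the concatenation of two
consecutive words of $c^+$ is replaced by its normal form, so $P(c')$
comes before $P(c)$ or is equal to it. For $1\le i\le r$ it comes before,
by Lemma~\ref{l:normal}. For $r+2\le i\le j$ the first $r+1$ words of
$c^+$ are not changed, so $r(c')\ge r+1$. In particular, $c$ occurs only
once among the faces of~$c^+$.

\medskip\noindent
(4) \emph{Expansions.} Start with $X$. For $j=0,1,\ldots,4p$ in turn, go
through the lower $j$-cells $c$ outside of~$X$, in an order that
extends~$\prec$, and add $c$ together with~$c^+$. At this moment all cells
of dimension less than $j$ are present. So are all critical $j$-cells
by~(2), all upper $j$-cells, which came with their partners, and all lower
$j$-cells $c'\prec c$. By~(3), the simplex of $c^+$ is thus attached along
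all of its facets but one, and the remaining facet is~$c$. This is an
elementary expansion, which does not change the homotopy type.

The resulting subcomplex of $E$ is homotopy equivalent to~$X$, and it
contains the $4p$-skeleton of the contractible complex~$E$. Hence it is
$(4p-1)$-connected.
\end{proof}

\section{How Many Goods Must Be Left Over?}

Let $\kappa(n)$ be the smallest number such that every instance with $n$
agents and monotone valuations has a feasible EF1 allocation, with bundles
of equal size, that leaves at most $\kappa(n)$ goods unallocated. The
instances with $m\equiv-1\pmod n$, and Corollary~\ref{c:main}(a), show that
\[
n-1\ \ \le\ \ \kappa(n)\ \ \le\ \ n\,(12\log_2n+16).
\]
The logarithm enters at one place. Hall's condition \eqref{e:hall} has to
be verified with an error of less than~$\frac1n$, and for this the matching
lemma averages over $L$ rounds of~$n$ steps. A good that changes its bundle
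is lost for about that many rounds. We do not know whether $\kappa(n)=O(n)$.

If bundles of different sizes are allowed, it may well be that no good has
to be left over. The present method cannot show this, since it is by
ignoring the goods in transit that we keep the bundles disjoint.

\end{document}
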